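\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,thm-restate,titlesec}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\Clock}{\mathrm{Clock}}
\newcommand{\Mark}{\mathrm{Mark}}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{obs}[thrm]{Observation}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\title{The Intersection Problem for automatic sets in two bases}
\author{Claude}
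\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether an $a$-automatic set and a $b$-automatic set of tuples of natural numbers have a common element.
This holds for every fixed pair of bases $a,b$ that contain two common primes in different proportions, such as $6$ and $12$, or $10$ and $60$.
For one explicit pair of bases it holds already for subsets of $\N^4$.
The proof resembles the prime-by-prime approach that Dong and Shafrir (2025) used for the Skolem Problem in positive characteristic: each common prime ties digit positions in one base to digit positions in the other, and two such ties lead to a simulation of counter machines.
As a consequence, it is undecidable whether a system of linear equations has a solution in which some prescribed unknowns have only the digits $0$ and $1$ in base $a$, and the others have only these digits in base $b$.
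\end{abstract}

\section{Introduction and Main Results}

A subset of $\N^d$ is \emph{$k$-automatic} if a finite automaton recognizes the base-$k$ expansions of its elements.
The \emph{Intersection Problem} for the bases $a,b$ asks whether a given $a$-automatic set $X\subseteq\N^d$ meets a given $b$-automatic set $Y\subseteq\N^d$.
For $a=b$ it is solved by the product of the two automata.
For multiplicatively independent bases, the Cobham--Sem\"enov theorem~\cite{cobham,semenov} says that $X=Y$ happens only for semilinear sets, but much less is known about $X\cap Y$.
Erd\H{o}s's conjecture on the ternary digits of powers of two~\cite{erdos} concerns a single such intersection.
Albayrak and Bell~\cite{AB} asked how far these intersections can be described, and bounded their size when both sets are sparse.
Dong and Shafrir~\cite{DS} computed them for the $p$-normal sets of Derksen~\cite{derksen}, and noted that no algorithm is known for general automatic sets.

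The known undecidability results in two bases use alternating quantifiers.
Let $V_k(x)$ be the largest power of $k$ dividing $x$, and let $a,b$ be multiplicatively independent.
Villemaire~\cite{villemaire} proved that the first-order theory of $(\N,+,V_a,V_b)$ is undecidable.
This was strengthened by B\`es~\cite{bes} and then by Hieronymi and Schulz~\cite{HS}, who needed only the sets of powers $a^{\N}$ and $b^{\N}$; see~\cite{KNO} for recent work in this direction.
The results on existential fragments have gone the other way.
The existential theory of Presburger arithmetic with $a^{\N}$ and $b^{\N}$ is decidable, by Karimov, Luca, Nieuwveld, Ouaknine, and Worrell~\cite{KLNOW}.
So is the one with $V_a$ and $V_b$ for coprime $a,b$, by Nieuwveld~\cite{nieuwveld}.
These theorems do not cover the Intersection Problem, because existential formulas in $+$ and $V_k$ do not define all $k$-automatic sets~\cite{HR}.

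We show that the Intersection Problem is undecidable in general.
For a prime $p$, write $v_p$ for the $p$-adic valuation.
Call a pair of integers $a,b\geq 2$ \emph{skew} if there are primes $p,q$, each dividing both $a$ and $b$, such that
\[
\frac{v_p(a)}{v_p(b)}\neq\frac{v_q(a)}{v_q(b)}.
\]
The pairs $(6,12)$, $(10,20)$ and $(10,60)$ are skew.
So is every multiplicatively independent pair with the same prime divisors.

\begin{thrm}\label{thm:main}
Let $(a,b)$ be a skew pair.
There is an integer $d$ for which the following problem is undecidable: given automata for an $a$-automatic set $X\subseteq\N^d$ and a $b$-automatic set $Y\subseteq\N^d$, determine whether $X\cap Y$ is empty.
\end{thrm}

In particular, the smallest point of a non-empty intersection admits no computable bound in terms of the two automata.
If the bases may be chosen, the dimension can be made small.

\begin{thrm}\label{thm:four}
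Let $\pi$ be the prime $2^{61}-1$.
The conclusion of Theorem~\ref{thm:main} holds with $d=4$ for
\[
a=2^{90}\,3^{60}\,5^{30}\,7^{15}\,11^{10}\,\pi^{6},\qquad b=2\cdot3\cdot5\cdot7\cdot11\cdot\pi .
\]
\end{thrm}

Theorem~\ref{thm:main} also has a form that does not mention automata.
Let $\mC_k$ be the set of natural numbers whose base-$k$ digits are all $0$ or $1$.

\begin{cor}\label{cor:linear}
Let $(a,b)$ be a skew pair.
It is undecidable whether a system of linear equations with integer coefficients has a solution in which each unknown lies in a prescribed one of the sets $\mC_a$, $\mC_b$.
Hence the existential theory of $(\N,0,1,+,\mC_a,\mC_b)$ is undecidable.
\end{cor}

These results rule out an algorithm for the Intersection Problem in arbitrary bases, but they do not classify all its special cases.
We do not settle the dimensions $d\leq3$.
Nor do we settle independent bases that are not skew, such as $2$ and $10$, or the distinct prime bases that arise in~\cite{DS}.

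\paragraph*{Outline of the contributions and of the proof.}
Our strategy resembles that of Dong and Shafrir~\cite{DS}.
They treat a composite characteristic one prime at a time, and then compare the answers for different primes.
We treat a composite \emph{base} in this way.
For each prime $p$ dividing both bases, the lowest digits of a number reveal its $p$-adic valuation to both automata.
This ties the position $n$ in base $a$ to the position $\rho_p n$ in base $b$.
The highest digits give a similar tie, with factor $\rho_\infty$.
Here
\[
\rho_p\coloneqq\frac{v_p(a)}{v_p(b)},\qquad \rho_\infty\coloneqq\frac{\log a}{\log b}.
\]
For a skew pair we name the two primes so that $K\coloneqq\rho_p/\rho_q>1$.
Passing to base $b$ through $p$ and returning through $q$ then multiplies a position by $K$.

Rescaling exponents by a change of base already drives Villemaire's proof~\cite{villemaire}, where quantifiers make it available at every position.
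The first difficulty for us is that a tuple in $\N^d$ has only $d$ lowest digits, while a computation needs unboundedly many ties.
We therefore put many blocks of digits in each coordinate.
The two automata see the same blocks only if the blocks are far apart, and neither automaton can check that a gap is long.
We resolve this by an induction in which the ties already established force the later gaps to be long.
To state the result, call a relation \emph{two-sided} if it is existentially defined by one condition in base $a$ and one in base $b$.
Its arguments may be finite sets of digit positions, called $a$-sets or $b$-sets according to the base that can read them (Definition~\ref{def:twosided}).

\begin{restatable}{prop}{propclock}\label{prop:clock}
There is a two-sided relation $\Clock(N,M)$ between an $a$-set $N$ and a $b$-set $M$ with the following properties.
\begin{enumerate}[nosep,label=(\roman*)]
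\item If $\Clock(N,M)$ holds, then $N=\{n_0,Kn_0,\ldots,K^Tn_0\}$ for some $n_0\geq1$ and $T\geq0$, and $M=\rho_pN$.
\item For every $T\geq 0$ there is an integer $D_T\geq1$ such that $\Clock(N,M)$ holds for these sets whenever $n_0$ is a positive multiple of $D_T$.
\end{enumerate}
\end{restatable}

With such a clock, the automata can measure gaps, and so they can dilate whole sets of positions.
Write $U\approx_C V$ if some bijection $U\to V$ moves no point by more than $C$.
Call a finite set $\{\sigma_1<\sigma_2<\cdots\}\subseteq\R_{>0}$ \emph{thin} if $\sigma_{i+2}\geq K\sigma_i$ for all $i$.

\begin{restatable}{prop}{propdilation}\label{prop:dilation}
Let $\lambda$ lie in the multiplicative group generated by $K$ and $\rho_\infty/\rho_q$.
There are a two-sided relation $\mD_\lambda(S,U)$ between $a$-sets and a constant $C$ such that:
\begin{enumerate}[nosep,label=(D\arabic*)]
\item if $\mD_\lambda(S,U)$ holds, then $U\approx_C\lambda S$;
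\item for every thin set $\Sigma$, the relation $\mD_\lambda(\lfloor x\Sigma\rfloor,\lfloor\lambda x\Sigma\rfloor)$ holds for all sufficiently large real $x$.
\end{enumerate}
\end{restatable}

The second difficulty is that a general skew pair supplies only one rational factor $K$, and this is used up in moving forward in time.
We store a counter in the fractional part of $\log_K$ of a position, and change it using the irrational factor $\rho_\infty/\rho_q$.
Rounding errors could then falsify a zero test.
An additional sequence of positions certifies that they do not.

For Theorem~\ref{thm:four} we choose bases with several rational factors.
The classical encoding of two counters in one integer~\cite{minsky,conway} then applies.
That proof is short and uses neither proposition, so it can be read first.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automatic Sets and Two-Sided Relations}
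The digit of $y\in\N$ at \emph{position} $n$ in base $k$ is the coefficient of $k^n$ in its expansion.
Automata read the expansions of a tuple in parallel, starting at position $0$, with any amount of padding by zeros.

A \emph{$k$-condition} is a formula of the weak monadic second-order logic of $(\N,<)$ that may also contain free \emph{number variables} $y$, in atoms of the form ``the base-$k$ digit of $y$ at position $n$ is $i$''.
Thus a $k$-condition can quantify over positions and finite sets of positions.
It can add a constant to a position, pass to the next element of a set, label a set with finitely many labels, and count modulo a constant.

\begin{thrm}[B\"uchi~\cite{buchi}, see also~\cite{BHMV}]\label{thm:buchi}
A $k$-condition whose only free variables are number variables $y_1,\ldots,y_d$ defines a $k$-automatic subset of $\N^d$, and an automaton for this set can be computed.
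\end{thrm}

\begin{defn}\label{def:twosided}
Declare each set variable to be either an \emph{$a$-set} or a \emph{$b$-set}.
Let $\Phi_a$ be an $a$-condition containing no $b$-set, and let $\Phi_b$ be a $b$-condition containing no $a$-set.
A relation is \emph{two-sided} if it is obtained from such a conjunction $\Phi_a\wedge\Phi_b$ by existentially quantifying some number variables and set variables.
\end{defn}

Two-sided relations are closed under conjunction and existential quantification.
The two conditions share only number variables, so the set quantifiers can be moved inside them.
Theorem~\ref{thm:buchi} therefore gives the following.

\begin{obs}\label{obs:sentence}
From a two-sided sentence with $d$ number variables, one can compute an $a$-automatic set $X\subseteq\N^d$ and a $b$-automatic set $Y\subseteq\N^d$ such that the sentence is true if and only if $X\cap Y\neq\emptyset$.
\end{obs}

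If $U\approx_CV$ for finite sets of reals, then the \emph{increasing} bijection $U\to V$ also moves no point by more than $C$.
For sets of positions and a fixed integer $C$, the relation $U\approx_CV$ is a $k$-condition: label each point of $U$ with its displacement.

\subsection{Digits and Valuations}
The \emph{block} of $y$ on an interval $I$, in base $k$, is the number obtained from $y$ by replacing its digits outside $I$ with zeros.

\begin{lem}\label{lem:digit}
Let $\ell$ be a prime dividing $k$, and let $y\geq1$.
The following are equivalent.
\begin{enumerate}[nosep,label=(\roman*)]
\item The lowest non-zero base-$k$ digit of $y$ is at position $n$ and is not divisible by $\ell$.
\item $k^n$ divides $y$, and $v_\ell(y)=n\,v_\ell(k)$.
\end{enumerate}
\end{lem}
\begin{proof}
Both statements imply $k^n\mid y$.
In that case the digit at position $n$ is congruent to $y/k^n$ modulo $\ell$.
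\end{proof}

All our comparisons of two expansions rest on uniqueness of division with remainder.

\begin{obs}\label{obs:cancel}
If $A+y=B+z$, where $0\leq A,B<Q$ and $Q$ divides $y$ and $z$, then $A=B$ and $y=z$.
\end{obs}

Fix a prime $p$ and a real $\gamma\geq1$.
Call a finite sequence of positive integers $A_1,A_2,\ldots$ \emph{lacunary} if, for all $i$,
\[
\log_pA_i\leq\gamma\,v_p(A_i)\qquad\text{and}\qquad v_p(A_{i+1})>\gamma\,v_p(A_i).
\]

\begin{lem}\label{lem:lacunary}
Two lacunary sequences with the same sum are equal.
\end{lem}
\begin{proof}
If the sum is zero, both sequences are empty.
Otherwise let $v$ be the $p$-adic valuation of the sum.
Valuations increase strictly along each sequence, so both first terms have valuation $v$.
These terms are smaller than $Q=p^{\lfloor\gamma v\rfloor+1}$, and all later terms are divisible by $Q$.
By Observation~\ref{obs:cancel} the first terms agree.
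Remove them and repeat.
\end{proof}

We use one result from transcendence theory.

\begin{thrm}[Gelfond--Schneider, see~\cite{baker}]\label{thm:GS}
If the integers $a,b\geq2$ are multiplicatively independent, then $\log a/\log b$ is transcendental.
\end{thrm}

\subsection{Counter Machines}
A \emph{Minsky machine} has two counters $c_1,c_2\in\N$, initially zero, and finitely many states, including an initial state and a halting state.
Each non-halting state carries one instruction, which is either ``increment $c_i$ and go to $r$'' or ``if $c_i=0$ go to $r$, otherwise decrement $c_i$ and go to $r'$\,''.
It is undecidable whether a given Minsky machine halts~\cite{minsky}.

We also need a standard variant that never tests for a non-zero value.
A \emph{$\Z$-machine} is a finite directed graph with an initial and a final vertex, whose edges carry labels $\mathrm{inc}_i$, $\mathrm{dec}_i$ or $\mathrm{zero}_i$, with $i\in\{1,2,3\}$.
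Its three counters start at zero and range over $\Z$.
A path from the initial to the final vertex is \emph{valid} if $c_i=0$ whenever an edge $\mathrm{zero}_i$ is taken.

\begin{lem}[folklore]\label{lem:Zmachine}
It is undecidable whether a $\Z$-machine has a valid path.
\end{lem}
\begin{proof}
Suppose $c_3=0$ and $i\in\{1,2\}$.
The program
$(\mathrm{dec}_i\,\mathrm{inc}_3)^*\;\mathrm{zero}_i\;(\mathrm{inc}_i\,\mathrm{dec}_3)^*\;\mathrm{zero}_3$
can be traversed exactly when $c_i\geq0$, and it leaves all counters unchanged.
So a conditional instruction of a Minsky machine is simulated by a choice between $\mathrm{zero}_i$, and $\mathrm{dec}_i$ followed by this program.
\end{proof}

\section{Intersection Problem for Skew Bases}

This section contains the proof of Theorem~\ref{thm:main}.
Fix a skew pair $(a,b)$ and common primes $p,q$ with $K=\rho_p/\rho_q>1$.
All constants below depend only on these data, unless stated otherwise.
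Put
\[
Z_s\coloneqq\lcm\bigl(a^{v_s(b)},b^{v_s(a)}\bigr)\quad\text{for }s\in\{p,q\},\qquad Z_\infty\coloneqq ab .
\]
Choose positive integers $h,R$, and define $\gamma$, so that
\begin{equation}\label{eq:constants}
K^{h-1}>\max_{s\in\{p,q,\infty\}}\log_2Z_s,\qquad \gamma\coloneqq K^h\log_2(ab),\qquad K^{R-1}>\gamma^2 .
\end{equation}
In particular $R>h+1$.
For $e\geq1$, the powers $Z_s^e$ have two properties.
\begin{enumerate}[label=(Z\arabic*),itemsep=0pt]
\item In both bases, the non-zero digits of $Z_s^e$ lie in $[e,K^{h-1}e)$.
Indeed, $a$ and $b$ divide $Z_s$, and $\log_2Z_s^e<K^{h-1}e$.
\item For $s\in\{p,q\}$, the lowest non-zero digit of $Z_s^e$ is at position $e\,v_s(b)$ in base $a$, and at position $e\,v_s(a)$ in base $b$.
Neither digit is divisible by $s$.
This follows from Lemma~\ref{lem:digit}, since $v_s(Z_s)=v_s(a)v_s(b)$.
\end{enumerate}

\subsection{Construction of a Clock}
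Our first goal is the following.
\propclock*

For a finite set $N$ of positive integers, write $n_0<n_1<\cdots$ for its elements, and put $n_t=\infty$ for $t\geq|N|$.
We use $m_t$ in the same way for a set $M$.

\begin{defn}\label{def:comb}
Let $s\in\{p,q\}$ and $k\in\{a,b\}$.
A tuple $(y_0,\ldots,y_{R-1})\in\N^R$ is an \emph{$s$-comb for $N$ in base $k$} if the following holds for each $j$, with $t$ ranging over the indices $t<|N|$ such that $t\equiv j\pmod R$:
the non-zero base-$k$ digits of $y_j$ lie in the union of the intervals $[n_t,n_{t+h})$, and none of its digits at the positions $n_t$ is divisible by $s$.
\end{defn}

This is a $k$-condition.
For a fixed $j$ the intervals are disjoint, since $R>h$.
The definition does not ask the elements of $N$ to be far apart.
The next lemma shows that if they have been far apart so far, then the next pair of positions is tied.

\begin{lem}\label{lem:step}
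Suppose that one tuple is an $s$-comb both for $N$ in base $a$ and for $M$ in base $b$.
Let $t\leq\min(|N|,|M|)$, and suppose that
\[
n_u=K^un_0\quad\text{and}\quad m_u=\rho_sn_u\qquad\text{for all }u<t .
\]
Then either $t=|N|=|M|$, or $t<\min(|N|,|M|)$ and $m_t=\rho_sn_t$.
\end{lem}
\begin{proof}
Let $j$ be the residue of $t$ modulo $R$.
For $u\equiv j\pmod R$, let $A_u$ be the base-$a$ block of $y_j$ on $[n_u,n_{u+h})$, and let $B_u$ be its base-$b$ block on $[m_u,m_{u+h})$.
Then $y_j=\sum A_u=\sum B_u$.

We show by induction that $A_u=B_u$ for all such $u<t$.
Since $u+R\leq t$, the hypothesis applies to all indices up to $u+R-1$.
We may therefore put
\[
Q\coloneqq s^{v_s(a)\,n_{u+R-1}}=s^{v_s(b)\,m_{u+R-1}} .
\]
In both bases, the blocks of index greater than $u$ are divisible by $Q$.
By~\eqref{eq:constants},
\[
A_u<a^{K^hn_u}\leq2^{\gamma n_u}\leq2^{n_{u+R-1}}\leq Q,
\qquad
B_u<b^{K^hm_u}\leq2^{\gamma m_u}\leq2^{m_{u+R-1}}\leq Q .
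\]
The blocks of index smaller than $u$ cancel by induction, so Observation~\ref{obs:cancel} gives $A_u=B_u$.

Let $y$ be what remains of $y_j$ after subtracting these common blocks.
Its base-$a$ expansion shows that $y\neq0$ exactly when $t<|N|$.
Its base-$b$ expansion shows that $y\neq0$ exactly when $t<|M|$.
If $y\neq0$, then Lemma~\ref{lem:digit} gives $v_s(a)\,n_t=v_s(y)=v_s(b)\,m_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clock}]
Let $\Clock(N,M)$ say that $N$ and $M$ are non-empty sets of positive integers, and that
\begin{itemize}[nosep]
\item some tuple is a $p$-comb for $N$ in base $a$ and for $M$ in base $b$;
\item some tuple is a $q$-comb for $N\setminus\{\min N\}$ in base $a$ and for $M\setminus\{\max M\}$ in base $b$.
\end{itemize}
This relation is two-sided.

(i) Let $H_t$ be the statement that $t<\min(|N|,|M|)$, and that $n_u=K^un_0$ and $m_u=\rho_pn_u$ for all $u\leq t$.
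Lemma~\ref{lem:step}, applied to the $p$-comb at index $0$, gives $H_0$.
Assume $H_t$, and apply the lemma to the $p$-comb at index $t+1$.
Either $|N|=|M|=t+1$, and we are done, or both sets have a further element and $m_{t+1}=\rho_pn_{t+1}$.

In the second case we turn to the $q$-comb.
Its two sets have the elements $n_{u+1}$ and $m_u$ at index $u$, and both have an element of index $t$.
For $u<t$, the statement $H_t$ gives $n_{u+1}=K^un_1$ and $m_u=\rho_pn_u=\rho_qn_{u+1}$.
So Lemma~\ref{lem:step} applies at index $t$ and yields $m_t=\rho_qn_{t+1}$.
Since $m_t=\rho_pn_t$, we get $n_{t+1}=Kn_t$.
This proves $H_{t+1}$.

(ii) Choose $D_T$ so that $K^tD_T$ is an integer multiple of $v_p(b)v_q(b)$ for all $t\leq T$.
As the block of index $t$, use $Z_p^{\,n_t/v_p(b)}$ in the $p$-comb and $Z_q^{\,n_{t+1}/v_q(b)}$ in the $q$-comb.
By (Z2), these blocks start at the positions $n_t$ and $n_{t+1}$ in base $a$, and both start at $m_t$ in base $b$, with lowest digits of the required kind.
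Each starting position is at least the exponent of the block.
So by (Z1), each block ends before $K^h$ times its starting position, and fits in its interval.
Adding the blocks in each residue class modulo $R$ gives the two combs.
\end{proof}

\subsection{Dilating Sets of Positions}
We now use the clock to establish:
\propdilation*

Say that a two-sided relation between two set variables, of either kind, \emph{realizes} $\lambda>0$ if it satisfies (D1) for some $C$, and (D2).
The converse of such a relation realizes $1/\lambda$.
If two relations realize $\lambda$ and $\lambda'$ and the kinds of their arguments match, then their composition realizes $\lambda\lambda'$.
In both cases (D2) follows by rescaling $x$ and keeping $\Sigma$ fixed.
It therefore suffices to realize the three factors $\rho_p$, $\rho_q$ and $\rho_\infty$.

We define the \emph{$s$-mark} of a positive integer in base $k$ as follows.
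For $s\in\{p,q\}$, it is the position of the lowest non-zero digit, and it is defined only if this digit is not divisible by $s$.
For $s=\infty$, it is the position of the highest non-zero digit.
If a number has $s$-mark $n$ in base $a$ and $s$-mark $m$ in base $b$, then
\begin{equation}\label{eq:marks}
|m-\rho_sn|\leq1+\rho_\infty .
\end{equation}
For $s\in\{p,q\}$, the left-hand side is zero by Lemma~\ref{lem:digit}.
For $s=\infty$, the marks are the integer parts of the logarithms of the number to the two bases.

\begin{lem}\label{lem:transfer}
For each $s\in\{p,q,\infty\}$, some two-sided relation between an $a$-set $S$ and a $b$-set $U$ realizes $\rho_s$.
\end{lem}
\begin{proof}
Put $\kappa\coloneqq v_s(b)$ if $s\in\{p,q\}$, and $\kappa\coloneqq\log_a(ab)$ if $s=\infty$.
The $s$-marks of $Z_s^e$ exist in both bases.
They are within $1$ of $\kappa e$ in base $a$, and within $1$ of $\rho_s\kappa e$ in base $b$.
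Fix an integer $C_0\geq(1+\rho_s)\kappa+2$.

Let $\Mark_k(N,y,S)$ be the $k$-condition saying that there is a possibly empty sequence of indices $\tau_1<\tau_2<\cdots$ such that:
\begin{itemize}[nosep]
\item $\tau_{i+1}\geq\tau_i+R$ and $\tau_i+h<|N|$ for all $i$;
\item the non-zero base-$k$ digits of $y$ lie in the intervals $[n_{\tau_i},n_{\tau_i+h})$;
\item the block of $y$ on each of these intervals is positive and has an $s$-mark, and the set $S'$ of these marks satisfies $S'\approx_{C_0}S$.
\end{itemize}
Put $J\coloneqq2R+4$.
Our relation says that there exist $N,M$ with $\Clock(N,M)$, numbers $y_1,\ldots,y_J$, and partitions $S=S_1\sqcup\cdots\sqcup S_J$ and $U=U_1\sqcup\cdots\sqcup U_J$, with empty parts allowed, such that
\[
\Mark_a(N,y_j,S_j)\quad\text{and}\quad\Mark_b(M,y_j,U_j)\qquad\text{for }j=1,\ldots,J .
\]

\textbf{Step 1:} property (D1).
By Proposition~\ref{prop:clock}, both $N$ and $M$ are geometric progressions of ratio $K$.
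Fix $j$, and let $A_1,A_2,\ldots$ be the base-$a$ blocks of $y_j$.
Since $p$ divides $a$, we have
\[
n_{\tau_i}\leq v_p(A_i)\leq\log_pA_i\leq K^hn_{\tau_i}\log_2a\leq\gamma\,n_{\tau_i} .
\]
Hence $\log_pA_i\leq\gamma\,v_p(A_i)$, and
\[
v_p(A_{i+1})\geq K^Rn_{\tau_i}>\gamma^2n_{\tau_i}\geq\gamma\,v_p(A_i).
\]
So these blocks form a lacunary sequence.
The same argument applies to the base-$b$ blocks of $y_j$, and Lemma~\ref{lem:lacunary} shows that the two sequences of blocks coincide.
By~\eqref{eq:marks} we get $U_j\approx_C\rho_sS_j$, with $C=C_0(1+\rho_s)+1+\rho_\infty$.
Taking the union over $j$ gives $U\approx_C\rho_sS$.

\textbf{Step 2:} property (D2).
Let $\Sigma=\{\sigma_1<\sigma_2<\cdots\}$ be thin.
If it is empty, take any clock and all $y_j=0$.
Otherwise let $\Sigma_j\coloneqq\{\sigma_i\mid i\equiv j\pmod J\}$.
Consecutive elements of $\Sigma_j$ have ratio at least $K^{R+2}$.
For large $x$, put
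\[
e_\sigma\coloneqq\lfloor x\sigma/\kappa\rfloor,\qquad
y_j\coloneqq\sum_{\sigma\in\Sigma_j}Z_s^{e_\sigma},\qquad
S_j\coloneqq\lfloor x\Sigma_j\rfloor,\qquad
U_j\coloneqq\lfloor\rho_sx\Sigma_j\rfloor .
\]
When $x$ is large, rounding identifies no two points, and consecutive exponents $e_\sigma$ in the same $y_j$ have ratio at least $K^{R+1}$.

We next choose the clock.
Let $e_-$ and $e_+$ be the smallest and the largest of the $e_\sigma$, and let $\rho\coloneqq\max(1,\rho_p)$.
For large $x$ we have $e_+\leq Le_-$, where $L$ depends only on $\Sigma$.
Fix $T>h$ with $K^{T-h}\min(1,\rho_p)>2\rho L$, and let $n_0$ be the largest multiple of $D_T$ with $\rho n_0\leq e_-$.
For large $x$ we have $n_0\geq e_-/(2\rho)$.
The clock given by Proposition~\ref{prop:clock}(ii) then satisfies
\[
\max(n_0,m_0)\leq e_-\leq e_+<\min(n_{T-h},m_{T-h}).
\]

For $\sigma\in\Sigma_j$, let $\tau$ be the index with $n_\tau\leq e_\sigma<n_{\tau+1}$.
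Then $\tau+h<|N|$, and by (Z1) the non-zero base-$a$ digits of $Z_s^{e_\sigma}$ lie in $[n_\tau,n_{\tau+h})$.
The indices $\tau$ of consecutive elements of $\Sigma_j$ differ by at least $R$, since the exponents have ratio at least $K^{R+1}$.
Thus the base-$a$ blocks of $y_j$ are exactly the numbers $Z_s^{e_\sigma}$.
The same holds in base $b$, with $M$ in place of $N$.
The marks of $Z_s^{e_\sigma}$ are within $C_0$ of $\lfloor x\sigma\rfloor$ and $\lfloor\rho_sx\sigma\rfloor$ respectively, so all the conditions $\Mark$ hold.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dilation}]
Compose the relation of Lemma~\ref{lem:transfer} for $s$ with the converse of the relation for $q$.
This realizes $\rho_s/\rho_q$ between $a$-sets.
The cases $s=p$ and $s=\infty$ give the two generators, and converses and compositions give the whole group.
\end{proof}

\subsection{Simulating a Counter Machine}
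From now on all sets are $a$-sets.
Write $\{\xi\}$ for the fractional part of a real number $\xi$, and $\|\xi\|$ for its distance to $\Z$.
Put
\[
\alpha\coloneqq\bigl\{\log_K(\rho_\infty/\rho_q)\bigr\},\qquad
\Delta\coloneqq\{0,\ \alpha,\ \alpha-1,\ -\alpha,\ 1-\alpha\}.
\]
A skew pair is multiplicatively independent, so $\rho_\infty$ is transcendental by Theorem~\ref{thm:GS}.
Since $K$ and $\rho_q$ are rational, $\alpha$ is irrational.
For each $\delta\in\Delta$, the number $K^{1+\delta}$ is greater than $1$ and lies in the group of Proposition~\ref{prop:dilation}.

\begin{defn}
A \emph{thread} is a finite set $S=\{s_0<\cdots<s_T\}$, together with a \emph{color} $\delta_t\in\Delta$ for each $s_t$ with $t<T$, such that
\[
\mD_{K^{1+\delta}}\bigl(\{s_t\mid\delta_t=\delta\},\ \{s_{t+1}\mid\delta_t=\delta\}\bigr)\qquad\text{for all }\delta\in\Delta .
\]
Its \emph{phase} at time $t$ is $\varphi_t\coloneqq\delta_0+\cdots+\delta_{t-1}$, with $\varphi_0=0$.
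\end{defn}

Being a thread is a two-sided relation on the set $S$ and its five color classes.

\begin{lem}\label{lem:thread}
There is an integer $E\geq1$ such that the following statements hold.
\begin{enumerate}[nosep,label=(\roman*)]
\item Every thread satisfies $K^{t+\varphi_t}(s_0-E)\leq s_t\leq K^{t+\varphi_t}(s_0+E)$ for all $t$.
\item Let $\delta_0,\ldots,\delta_{T-1}\in\Delta$ be colors whose phases $\varphi_0,\ldots,\varphi_T$ all lie in $[0,1)$.
For all large $x$, the numbers $s_t=\lfloor xK^{t+\varphi_t}\rfloor$, $0\leq t\leq T$, form a thread with these colors.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\Lambda_t\coloneqq K^{t+\varphi_t}$ and $\mu\coloneqq\min_{\delta\in\Delta}K^{1+\delta}>1$, so that $\Lambda_t\geq\mu^t$.
Let $C$ be a common constant in (D1) for the five relations.

(i) The map $s_t\mapsto s_{t+1}$ is increasing, so (D1) gives $|s_{t+1}-K^{1+\delta_t}s_t|\leq C$.
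Dividing by $\Lambda_{t+1}$, we obtain
\[
\left|\frac{s_{t+1}}{\Lambda_{t+1}}-\frac{s_t}{\Lambda_t}\right|\leq C\mu^{-t-1}.
\]
Summing over $t$ shows that any integer $E\geq\max(1,C/(\mu-1))$ works.

(ii) The $\Lambda_t$ increase, and $\Lambda_{t+2}\geq K\Lambda_t$ because the phases lie in $[0,1)$.
Hence each set $\Sigma_\delta=\{\Lambda_t\mid\delta_t=\delta\}$ is thin.
Since $K^{1+\delta}\Sigma_\delta=\{\Lambda_{t+1}\mid\delta_t=\delta\}$, the claim follows from (D2).
\end{proof}

A counter with value $c$ will be a thread whose phase is $c\alpha$ modulo $1$.
A zero test will compare it with a thread of phase zero.
By Lemma~\ref{lem:thread}(i), this can wrongly succeed only if $\|c\alpha\|$ is very small.
To exclude that, a further thread runs through the phases $t\alpha$ and is required to stay away from the integers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a $\Z$-machine, consider the sentence asserting that there are seven threads $F$, $O$, $G$, $W$, $S^1$, $S^2$, $S^3$ with the following properties.
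We denote their elements by the corresponding lower-case letters.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The threads $O,W,S^1,S^2,S^3$ have the same first element $x\geq16E$.
The first element of $F$ is $x-8E$, and that of $G$ is $x+8E$.
\item $F=\{f_0<\cdots<f_{T+1}\}$ for some $T\geq0$.
Each of the other threads has exactly one element in each interval $[f_t,f_{t+1})$, $0\leq t\leq T$, and no further elements.
\item The points $f_0,\ldots,f_{T-1}$ are labeled with edges of the machine, which form a path from the initial to the final vertex.
\item All colors in $F$, $O$ and $G$ are $0$, and all colors in $W$ lie in $\{\alpha,\alpha-1\}$.
The color of $s^i_t$ lies in $\{\alpha,\alpha-1\}$ if the edge at $f_t$ is $\mathrm{inc}_i$, lies in $\{-\alpha,1-\alpha\}$ if it is $\mathrm{dec}_i$, and is $0$ otherwise.
\item $g_t<w_t$ for $1\leq t\leq T$.
\item If the edge at $f_t$ is $\mathrm{zero}_i$, then $s^i_t=o_t$.
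\end{enumerate}
By (2), the elements with the same index $t$ are those in the same interval of $F$.
So (1)--(6) form an $a$-condition without number variables, and it can be computed from the machine.
The sentence is therefore two-sided.
Its number variables all come from the seven threads, so their number $d$ does not depend on the machine.
By Observation~\ref{obs:sentence} and Lemma~\ref{lem:Zmachine}, it remains to show that the sentence is true if and only if the machine has a valid path.

Suppose first that there is a valid path, of length $T$, and let $c_{i,t}$ be the value of counter $i$ after $t$ edges.
Give $S^i$ the phases $\{c_{i,t}\alpha\}$, give $W$ the phases $\{t\alpha\}$, and give $F,O,G$ the phase $0$ throughout.
The differences of consecutive phases are colors as required in (4).
Take a large integer $x$, and build the threads by Lemma~\ref{lem:thread}(ii), using $x-8E$ for $F$, $x+8E$ for $G$, and $x$ for the others.
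Then (1), (3), (4) and (6) hold.
For large $x$, property (2) holds because all phases lie in $[0,1)$, and (5) holds because $\{t\alpha\}>0$ for $t\geq1$.

Conversely, suppose that the sentence is true, and put
\[
\varepsilon\coloneqq\log_K\frac{x+E}{x-E}.
\]
Let $1\leq t\leq T$, and let $\varphi\equiv t\alpha\pmod1$ be the phase of $W$ at time $t$.
We have $g_t<w_t<f_{t+1}$.
By Lemma~\ref{lem:thread}(i), this gives
\[
K^{\varphi}>\frac{x+7E}{x+E}\geq\frac{x+E}{x-E}
\qquad\text{and}\qquad
K^{\varphi-1}<\frac{x-7E}{x-E}\leq\frac{x-E}{x+E},
\]
where the weak inequalities hold because $x\geq2E$.
Thus $\varepsilon<\varphi<1-\varepsilon$, and we have shown that
\begin{equation}\label{eq:away}
\|t\alpha\|>\varepsilon\qquad\text{for }1\leq t\leq T .
\end{equation}

Now suppose that the edge at $f_t$ is $\mathrm{zero}_i$.
Let $c$ be the number of earlier edges $\mathrm{inc}_i$ minus the number of earlier edges $\mathrm{dec}_i$.
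By (4), the phase $\psi$ of $S^i$ at time $t$ satisfies $\psi\equiv c\alpha\pmod1$.
Since $s^i_t=o_t$, Lemma~\ref{lem:thread}(i) gives $|\psi|\leq\varepsilon$, so $\|c\alpha\|\leq\varepsilon$.
As $|c|\leq T$, the bound~\eqref{eq:away} forces $c=0$.
Hence the path in (3) is valid.
\end{proof}

\section{Dimension Four and Restricted Digits}

\subsection{An Explicit Pair of Bases}
Let $a,b$ be as in Theorem~\ref{thm:four}.
The base $b$ is squarefree and has the same prime divisors as $a$.
The highest power of $b$ dividing $a^n$ is $b^{6n}$.
Moreover $a<b^{10}$, because $2^{80}3^{50}5^{20}7^{5}<2^{225}<\pi^4$.

Give a Minsky machine whose counters are $c_1,c_2$ after $t$ steps the \emph{code} $5^t2^{c_1}3^{c_2}$.
Each step multiplies the code by $v_\ell(a)/6$, for the prime $\ell$ shown below.
\[
\begin{array}{c|ccccc}
\text{step} & \text{increment }c_2 & \text{increment }c_1 & \text{find a zero} & \text{decrement }c_1 & \text{decrement }c_2\\\hline
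\ell & 2&3&5&7&11\\
v_\ell(a)/6 & 15&10&5&5/2&5/3
\end{array}
\]
In all five cases $v_\ell(a)\geq10$.
The prime $\ell$ and the next state depend only on the current state and on the code modulo $6$.
So the machine determines a finite transducer that reads residues modulo $6$, outputs primes, and has no transition out of the halting state.

Call a sequence of integers $1=n_0<n_1<\cdots<n_T$ \emph{admissible} if this transducer is in the halting state after reading the residues of $n_0,\ldots,n_{T-1}$.
Its outputs $\ell_0,\ldots,\ell_{T-1}$ are the \emph{primes} of the sequence.
An admissible sequence need not consist of the true codes.
The two automata together will force it to.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $X$ be the set of $(y_0,y_1,z_0,z_1)\in\N^4$ for which some admissible sequence $n_0,\ldots,n_T$, with primes $\ell_t$, satisfies the following for $j=0,1$.
Here $t$ ranges over the indices $t<T$ with $t\equiv j\pmod2$.
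\begin{itemize}[nosep]
\item The non-zero base-$a$ digits of $y_j$ lie in the intervals $[n_t,n_{t+1})$, and its digit at $n_t$ is not divisible by $\ell_t$.
\item $z_j=\sum_t a^{n_{t+1}}$.
\end{itemize}
Let $Y$ be the set of tuples for which some admissible sequence $n'_0,\ldots,n'_{T'}$, with primes $\ell'_t$, satisfies the following for $j=0,1$.
Here $m_u\coloneqq6n'_u$, $m_{T'+1}\coloneqq\infty$, and $t$ ranges over the indices $t<T'$ with $t\equiv j\pmod 2$.
\begin{itemize}[nosep]
\item The non-zero base-$b$ digits of $y_j$ and of $z_j$ lie in the intervals $[m_{t+1},m_{t+2})$.
\item At position $m_{t+1}$, the digit of $y_j$ is not divisible by $\ell'_t$, and the digit of $z_j$ is not zero.
\end{itemize}
The set $X$ is defined by an $a$-condition.
The set $Y$ is defined by a $b$-condition that quantifies over $\{m_0,\ldots,m_{T'}\}$, since $m_u\bmod36$ determines $n'_u\bmod 6$.
By Theorem~\ref{thm:buchi}, it suffices to show that $X\cap Y\neq\emptyset$ if and only if the machine halts.

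Suppose that the machine halts after $T$ steps.
Let $n_t=n'_t$ be its true codes, so that $m_{t+1}=v_{\ell_t}(a)\,n_t$.
Put
\[
P_t\coloneqq\lcm\bigl(a^{n_t},b^{m_{t+1}}\bigr),\qquad
y_j\coloneqq\sum_{t<T,\ t\equiv j\ (2)}P_t,\qquad
z_j\coloneqq\sum_{t<T,\ t\equiv j\ (2)}a^{n_{t+1}} .
\]
We have $v_{\ell_t}(P_t)=v_{\ell_t}(a)\,n_t=m_{t+1}$.
By Lemma~\ref{lem:digit}, the lowest non-zero digit of $P_t$ is as required in both bases.
The lowest non-zero base-$b$ digit of $a^{n_{t+1}}$ is at position $6n_{t+1}=m_{t+1}$.
Finally, $P_t$ divides $a^{n_{t+1}}$ and has smaller $\ell_t$-adic valuation, so
\[
P_t<a^{n_{t+1}}<b^{10n_{t+1}}\leq b^{m_{t+2}} .
\]
All blocks thus fit in their intervals, and the tuple lies in $X\cap Y$.

Conversely, take a tuple in $X\cap Y$, with its two admissible sequences.
We prove by induction on $t\leq T$ that $t\leq T'$, and that for every $u\leq t$ the number $n_u=n'_u$ is the true code after $u$ steps.
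This is clear for $t=0$.
Assume it for some $t<T$.
Both runs of the transducer are then in the true state after $t$ steps, and this state is not the halting state.
Hence $t<T'$ and $\ell_t=\ell'_t\eqqcolon\ell$.

Let $j$ be the parity of $t$, and consider an index $u\leq t-2$ of the same parity.
In base $b$, the blocks of index $u$ in $y_j$ and $z_j$ are smaller than $Q\coloneqq b^{m_{u+2}}$, and all later blocks are divisible by $Q$.
In base $a$, the blocks of index $u$ are at most $a^{n_{u+1}}<b^{10n_{u+1}}\leq Q$.
The later ones are divisible by $a^{n_{u+2}}$, hence by $b^{6n_{u+2}}=Q$.
Applying Observation~\ref{obs:cancel} for increasing $u$, we find that the blocks of index less than $t$ are the same in both bases.

Subtract these blocks, leaving numbers $y$ and $z$.
Computing $v_\ell(y)$ in both bases by Lemma~\ref{lem:digit} gives $v_\ell(a)\,n_t=m_{t+1}$.
The number $z$ is $a^{n_{t+1}}$ times an integer that is $1$ modulo $a$, and therefore coprime to $b$.
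So the highest power of $b$ dividing $z$ is $b^{6n_{t+1}}$, while the base-$b$ expansion of $z$ shows that it is $b^{m_{t+1}}$.
Consequently
\[
n_{t+1}=n'_{t+1}=\frac{v_\ell(a)}{6}\,n_t ,
\]
which is the next true code.
This completes the induction.
At $t=T$ the true state is the halting state, so the machine halts.
\end{proof}

\subsection{Linear Equations with Restricted Digits}
It remains to replace automata by equations.
We use the digit-masking technique of Jones and Matiyasevich~\cite{JM}.
Starchak~\cite{starchak} used it to give existential definitions of automatic sets from addition and digitwise minimum.
We include the version that we need.

\begin{lem}\label{lem:masks}
Let $k\geq3$, and let $X\subseteq\N^d$ be $k$-automatic.
One can compute a system of linear equations with integer coefficients, and $d$ integer linear forms in its unknowns, such that $X$ is the set of values of these forms on the solutions in $\mC_k$.
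\end{lem}
\begin{proof}
Take a deterministic automaton for $X$, with initial state $r_0$.
Introduce an unknown $x_\tau$ for each transition $\tau$, and an unknown $x_r$ for each accepting state $r$.
For any two distinct unknowns $x,x'$ among these, add a new unknown $x''$ and the equation $x+x'=x''$.
Since $k\geq3$, this addition has no carries, so the equation says that $x$ and $x'$ have no digit $1$ in a common position.
Each position thus carries at most one transition or accepting state.

For each state $r$, add the equation
\[
\sum_{\tau\text{ leaves }r}x_\tau+x_r=k\sum_{\tau\text{ enters }r}x_\tau+[r=r_0].
\]
Here $x_r$ is omitted if $r$ is not accepting, and $[r=r_0]$ is $1$ if $r=r_0$ and $0$ otherwise.
Neither side involves a carry, so the equation holds digit by digit.
Say that a position \emph{is in state $r$} if it carries $r$ or a transition leaving $r$.
The equations say that position $0$ is in state $r_0$, and that position $n+1$ is in state $r$ exactly when position $n$ carries a transition entering $r$.
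Only finitely many digits are non-zero, so the solutions are precisely the encodings of accepting runs.
The $i$-th coordinate of the tuple read by such a run is $\sum_\tau\tau_ix_\tau$, where $\tau_i$ is the $i$-th digit in the label of $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Both members of a skew pair are at least $6$.
Apply Lemma~\ref{lem:masks} to $X$ in base $a$ and to $Y$ in base $b$, with disjoint sets of unknowns, and equate the two $d$-tuples of linear forms.
The resulting system has a solution if and only if $X\cap Y\neq\emptyset$, which is undecidable by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
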